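\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\setlist{nolistsep}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Avg}{\mathop{\mathbb{E}}}
\newcommand{\FS}{\mathcal{P}_f(\N)}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Define}[1]{\textbf{#1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

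\begin{document}

\title{The role of nilpotency in the van der Waerden and Hales--Jewett theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bergelson and Leibman proved the polynomial IP van der Waerden theorem for nilpotent groups, and Johnson and Richter proved a nilpotent polynomial Hales--Jewett theorem. We study whether nilpotency is necessary. We show that a finitely generated residually finite group satisfies the finitary form of the IP van der Waerden theorem if and only if it is virtually nilpotent. For a residually finite, linear or elementary amenable group $G$, the theorem holds in $G^{\N}$ if and only if $G$ is nilpotent. For general groups the converse of the Bergelson--Leibman theorem is false: we construct an infinite finitely generated simple group in which its conclusion holds in full.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

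Van der Waerden's theorem has been carried from the integers to successively larger classes of groups. Furstenberg and Weiss \cite{FW78} treated abelian groups, with the differences confined to an IP set, and Bergelson and Leibman \cite{BL03} treated nilpotent groups. We recall their result in the language of \cite{JR17}.

Let $\FS$ be the set of non-empty finite subsets of $\N$, and write $\alpha<\beta$ if $\max\alpha<\min\beta$. A statement holds \Define{eventually}, or for \Define{large} $\alpha$, if it holds for all $\alpha>\beta_0$ for some $\beta_0\in\FS$. We put $[n]=\{1,\dots,n\}$.

\begin{Definition}
Let $G$ be a group.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item A set $A\subset G$ is \Define{syndetic} if $K^{-1}A=G$ for some finite $K\subset G$.
\item A map $x:\FS\to G$ is an \Define{IP mapping} if $x(\alpha\cup\beta)=x(\alpha)x(\beta)$ whenever $\alpha<\beta$.
\item For $P:\FS\to G$ put $D_\beta P(\alpha)=P(\alpha)^{-1}P(\alpha\cup\beta)P(\beta)^{-1}$. We call $P$ a \Define{polynomial mapping} of degree $1$ if it eventually agrees with an IP mapping, and of degree $d>1$ if $D_\beta P$ has degree $d-1$ for all large $\beta$.
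\end{enumerate}
\end{Definition}

\begin{Theorem}[{\cite[Theorem 4.4]{BL03}}]\label{thm:BL}
Let $G$ be a nilpotent group, let $P_1,\dots,P_k:\FS\to G$ be polynomial mappings and let $A\subset G$ be syndetic. Then $\{P_1(\alpha)a,\dots,P_k(\alpha)a\}\subset A$ for some $\alpha\in\FS$ and $a\in G$.
\end{Theorem}

Johnson and Richter \cite{JR17} found a common extension of this theorem and the polynomial Hales--Jewett theorem \cite{BL99}. In any group, the conclusion for syndetic sets implies the same conclusion for some class of every finite coloring (see \cite[Section 2]{JR17}).

Just beyond nilpotent groups the known results are negative. Furstenberg \cite{Fur81} gave a metabelian counterexample. Bergelson and Leibman \cite{BL04} showed that multiple recurrence fails for some action of every finitely generated solvable group of exponential growth. One is led to ask whether van der Waerden's theorem characterizes nilpotency, up to finite index. The answer depends on which form of the theorem is meant.

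\begin{Definition}
A group $G$ has the \Define{van der Waerden property} if for all IP mappings $x_1,\dots,x_k:\FS\to G$ and every coloring of $G$ with finitely many colors there are $\alpha\in\FS$ and $a\in G$ such that $\{x_1(\alpha)a,\dots,x_k(\alpha)a\}$ is monochromatic. It has the \Define{Hales--Jewett property} if one can always take $\alpha\subset[N]$, where $N$ depends only on $G$, on $k$ and on the number of colors.
\end{Definition}

Our first theorem is a converse to Theorem~\ref{thm:BL}. It applies, for instance, to the groups of Grigorchuk and Golod, which are not covered by \cite{BL04}.

\begin{Maintheorem}\label{thm:A}
For a finitely generated residually finite group $G$ the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $G$ is virtually nilpotent.
\item $G$ has the Hales--Jewett property.
\item There is $N$ such that for all $g,h\in G$ and every $4$-coloring of $G$ there are $n\in[N]$ and $a\in G$ for which $g^na$ and $h^na$ have the same color.
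\end{enumerate}
\end{Maintheorem}

The classical Hales--Jewett theorem is a statement about Cartesian powers. In powers even finite index is detected.

\begin{Maintheorem}\label{thm:B}
Let $G$ be a group that is residually finite, or linear, or elementary amenable, or satisfies no non-trivial law. Then $G^{\N}$ has the van der Waerden property if and only if $G$ is nilpotent.
\end{Maintheorem}

Infinite groups of finite exponent satisfy condition (iii) for a trivial reason. No such reason is available for IP mappings, and one might expect the van der Waerden property to force virtual nilpotency in every finitely generated group. This is not so.

\begin{Maintheorem}\label{thm:C}
There is an infinite finitely generated simple group $G$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For all syndetic sets $A_1,\dots,A_k\subset G$ there is a finite set $F\subset G$ such that, whenever $g_1,\dots,g_k\in G$ satisfy $g_ig_j^{-1}\notin F$ for $i\neq j$, some $a\in G$ has $g_ia\in A_i$ for all $i$.
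\item Every non-trivial element of $G$ has a finite centralizer.
\item The conclusion of Theorem~\ref{thm:BL} holds in $G$ for all polynomial mappings.
\end{enumerate}
\end{Maintheorem}

The group $G$ has Kazhdan's property (T). In particular it has exponential growth and is not amenable, so a syndetic set in $G$ need not come from a measure preserving system.

Theorem~\ref{thm:A} rests on a structure theorem of Wilson \cite{Wil91}. Its solvable case is close to \cite{BL04} and follows Milnor \cite{Mil68} and Wolf \cite{Wol68}. The proof of Theorem~\ref{thm:B} is related to the fact that programs over non-nilpotent finite groups can compute conjunctions of any length \cite{BST90}.

The group in Theorem~\ref{thm:C} is a limit of hyperbolic groups, as in Olshanskii's constructions \cite{Ols93}. We force Ramsey hypergraphs into it by labelling them at random, an idea due to Gromov \cite{Gro03} (see also \cite{AD08,Osa20}). The difficulty is that uncountably many sequences of configurations must be handled in countably many steps. We use the uniform hyperbolicity of Dehn fillings to show that each step endangers only finitely many requirements, and we protect those by making them peripheral.

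We do not obtain a description of all groups with the van der Waerden property. In particular, we do not know whether that property alone forces a finitely generated residually finite group to be virtually nilpotent.

\section{Dehn fillings of hyperbolic groups}\label{sec:filling}

This section prepares the proof of Theorem~\ref{thm:C}. We use the basic theory of hyperbolic groups \cite{BH99,CDP90} freely. Fix an infinite torsion-free hyperbolic group $\Gamma_0$ with property (T), such as a torsion-free uniform lattice in $\mathrm{Sp}(2,1)$. By property (T) \cite{BHV08}, for every $\epsilon>0$ there is a finite list $W$ of elements of $\Gamma_0$ such that
\begin{equation}\label{eq:T}
\Big\|\Avg_{w\in W}\pi(w)\Big\|\leq\epsilon
\quad\text{for every unitary representation $\pi$ with no non-zero invariant vector.}
\end{equation}
Here and below $\Avg$ denotes the average over a finite index set.

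\begin{Definition}
A \Define{stage} is a pair $(H,\cP)$ such that:
\begin{itemize}[leftmargin=*]
\item $H$ is an infinite hyperbolic quotient of $\Gamma_0$ with no element of order $2$, in which every non-trivial element of finite order has a finite centralizer;
\item $\cP$ is a finite collection of non-trivial quasiconvex free subgroups of $H$ that is \Define{malnormal}: if $P,P'\in\cP$ and $P\cap hP'h^{-1}\neq1$, then $P=P'$ and $h\in P$.
\end{itemize}
\end{Definition}

The members of $\cP$ are proper subgroups, by property (T). If $z\in H$ has infinite order, let $E(z)$ be the stabilizer of its pair of fixed points in $\partial H$. This group is virtually cyclic and has neither an involution nor a non-trivial finite normal subgroup. Hence it is infinite cyclic. It is also quasiconvex and malnormal. If $z$ is not conjugate into a member of $\cP$, then neither is any non-trivial power of $z$, and so $(H,\cP\cup\{E(z)\})$ is again a stage.

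By \cite[Theorem 7.11]{Bow12}, $H$ is hyperbolic relative to $\cP$. Let $X$ be the cusped space of $(H,\cP)$, as defined in \cite{GM08}. It is a locally finite hyperbolic graph, obtained from a Cayley graph of $H$ by attaching a horoball to each coset $hP$, and $H$ acts freely on its vertices. The horoball at $hP$ has stabilizer $hPh^{-1}$. The \Define{depth} of a vertex is its distance from the Cayley graph. Vertices of bounded depth form finitely many orbits.

Given normal subgroups $N_P\lhd P$ for $P\in\cP$, the quotient $\bar H$ of $H$ by the normal closure of their union is a \Define{filling}. A statement holds for all \Define{long} fillings if it holds whenever the $N_P$ avoid a suitable finite subset of $H\setminus\{1\}$.

\begin{Theorem}[{\cite{Osi07,GM08}, \cite[Theorem A.43]{Ago13}; see \cite[Section 2]{GM18}}]\label{thm:fill}
There is $\delta$ such that, for every $R$, all long fillings have the following properties.
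\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item The groups $\bar P=P/N_P$ embed in $\bar H$, and $\bar H$ is hyperbolic relative to them.
\item The corresponding cusped space $\bar X$ is $\delta$-hyperbolic.
\item The natural map $X\to\bar X$ sends the ball of radius $R$ about $1$ isometrically onto the ball of radius $R$ about $1$.
\end{enumerate}
\end{Theorem}

For a non-trivial $c\in H$ of finite order and $K\geq0$, let $Y(c,K)$ be the set of vertices of $X$ that $c$ moves by at most $K$. \emph{This set is finite.} Indeed, it contains no vertex of depth greater than $K$, because the stabilizers of horoballs are torsion-free. It meets each orbit in a finite set, because $X$ is locally finite and $c$ has a finite centralizer.

We call a filling \Define{admissible} if each $\bar P$ is either torsion-free hyperbolic or cyclic of odd order.

\begin{Lemma}\label{lem:stable}
Let $(H,\cP\sqcup\cQ)$ be a stage. For all long admissible fillings $\bar H$ of $(H,\cP)$, the members of $\cQ$ embed in $\bar H$ and $(\bar H,\cQ)$ is a stage. Moreover, no element of infinite order of a group $\bar P$ is conjugate into a member of $\cQ$.
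\end{Lemma}

\begin{proof}
Apply Theorem~\ref{thm:fill}(a) to $\cP\sqcup\cQ$, with trivial kernels for $\cQ$. Then $\bar H$ is hyperbolic relative to hyperbolic subgroups. So it is hyperbolic, and these subgroups form an almost malnormal collection of quasiconvex subgroups \cite{Osi06}. It remains to study torsion and to show that $\bar H$ is infinite. For this we use the space $\bar X$ obtained from $(H,\cP)$.

There are $K_0\leq K$, depending only on $\delta$, with two standard properties. Every finite group of isometries of $\bar X$ has a vertex orbit of diameter at most $K_0$. An isometry that moves two vertices by at most $K_0$ moves every vertex of a geodesic between them by at most $K$.

Suppose that a finite subgroup of $\bar H$ has a vertex orbit of diameter at most $K$. If its depth exceeds $K$, the subgroup preserves a horoball and is conjugate into some $\bar P$. Otherwise it is conjugate into the ball of radius $3K$ about $1$. By Theorem~\ref{thm:fill}(c), that conjugate lifts isomorphically to a subgroup of $H$ in the corresponding ball.

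It follows that $\bar H$ has no involution, and that each of its finite subgroups is cyclic or of bounded order. Cyclic quotients of $\Gamma_0$ have bounded order, while $|\bar H|$ exceeds any given bound for long fillings. So $\bar H$ is infinite.

Choose an integer $R$ so that the ball of radius $R-K-1$ about $1$ contains $Y(c,K)$ for each of the finitely many non-trivial $c\in H$ of finite order with $d(1,c)\leq3K$. Suppose that some non-trivial $c\in\bar H$ of finite order has an infinite centralizer. Let $y$ be a vertex whose $\langle c\rangle$-orbit has diameter at most $K_0$. Choose $z$ commuting with $c$ such that $d(y,zy)\geq2R$. If $y$ has positive depth and its horoball has a finite stabilizer, choose $z$ outside this stabilizer.

Every vertex on a geodesic $[y,zy]$ has a $\langle c\rangle$-orbit of diameter at most $K$. If all these vertices had depth greater than $K$, then $c$ and $z$ would preserve the horoball of $y$. Its stabilizer would contain torsion and would therefore be finite, contrary to the choice of $z$. So one of them has depth at most $K$, and after conjugating we may assume that it is within $K$ of $1$. Then $c$ lifts to an element of finite order within $3K$ of $1$. Also, $c$ moves by at most $K$ a vertex whose distance from $1$ lies in $[R-K,R+K]$. By Theorem~\ref{thm:fill}(c) this contradicts the choice of $R$.
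\end{proof}

Let $\lambda_{H/P}$ be the representation of $H$ on $\ell^2(H/P)$, and let $\lambda$ be the regular representation.

\begin{Definition}
A probability measure $\nu$ on $H$ is \Define{$\rho$-diffuse} if $\|\lambda_{H/P}(\nu)\|\leq\rho$ for every proper torsion-free malnormal subgroup $P$, including $P=1$. A probability measure $\mu$ on $H^k$ is $\rho$-diffuse if the law $\mu_{ij}$ of $g_ig_j^{-1}$ is $\rho$-diffuse for all $i\neq j$.
\end{Definition}

A pair $(A,B)$ of $q$-element sets is \Define{active} in $H$ if the elements $a^{-1}a'$ and $b'b^{-1}$ are non-trivial and of finite order in $H$, for all distinct $a,a'\in A$ and all distinct $b,b'\in B$. Let $\nu_{A,t,B}$ be the law of $atb$, where $(a,b)$ is uniform in $A\times B$.

The next lemma uses a version of Powers' averaging argument \cite{Pow75}. The essential point is that the exceptional set does not depend on the filling.

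\begin{Lemma}\label{lem:pingpong}
Let $(H,\cP)$ be a stage and let $(A,B)$ be active in $H$. There is a finite set $T\subset H$ such that, for all long fillings $\bar H$ and all $t\in\bar H$ outside the image of $T$, the measure $\nu_{A,t,B}$ is $2q^{-1/4}$-diffuse in $\bar H$.
\end{Lemma}

\begin{proof}
Write $(x|y)$ for the Gromov product based at $1$, and take $\delta$ so that $(x|z)\geq\min\{(x|y),(y|z)\}-\delta$ in $\bar X$. Let $c$ range over the elements $a^{-1}a'$ and $b'b^{-1}$, and put $|c|=d_X(1,c)$. Choose an integer $R$ larger than the distance from $1$ to any point of any of the sets $Y(c,3|c|+4\delta)$. We claim that
\begin{equation}\label{eq:gp}
(x|cx)<R\qquad\text{for all vertices }x\in\bar X.
\end{equation}
If not, take $y\in[1,x]$ with $d(1,y)=R$. Then $(y|x)=R$ and $(cx|cy)\geq R-|c|$, so $(y|cy)\geq R-|c|-2\delta$. This gives $d(y,cy)\leq3|c|+4\delta$. Lifting to $X$ by Theorem~\ref{thm:fill}(c) contradicts the choice of $R$.

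Let $T=\{t\in H:d_X(1,t)<2R+2\delta\}$, and let $t\in\bar H$ lie outside its image. Put
\[
U_\pm=\{g\in\bar H:(g|t^{\pm1})\geq R+\delta\},
\]
and let $\Pi_\pm$ be the projections onto $\ell^2(U_\pm)$. Since $(g|t^{-1})+(tg|t)=d(1,t)\geq 2R+2\delta$, we have $tg\in U_+$ whenever $g\notin U_-$. Hence
\[
\lambda(t)=\lambda(t)\Pi_-+\Pi_+\lambda(t)(1-\Pi_-).
\]
By \eqref{eq:gp} the sets $aU_+$, $a\in A$, are pairwise disjoint, and so are the sets $b^{-1}U_-$, $b\in B$. Therefore $\Avg_a\lambda(a)\Pi_+$ and $\Avg_b\Pi_-\lambda(b)$ have norm at most $q^{-1/2}$. With $\nu=\nu_{A,t,B}$ we get $\|\lambda(\nu)\|\leq2q^{-1/2}$.

Now let $P<\bar H$ be torsion-free and malnormal, and put $\pi=\lambda_{\bar H/P}$. Given cosets $x,y$ and $b\in B$, at most one $a\in A$ satisfies $atbx=y$, because no non-trivial element of finite order fixes a coset. So $\nu\{g:gx=y\}\leq1/q$. For non-negative unit vectors $\xi,\eta$, Jensen's inequality gives
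\[
\langle\pi(\nu)\xi,\eta\rangle^2\leq\big\langle(\pi\otimes\pi)(\nu)\,\xi\otimes\xi,\ \eta\otimes\eta\big\rangle.
\]
The diagonal of $(\bar H/P)^2$ contributes at most $1/q$ to the right side. Off the diagonal the action is free, by malnormality, so the remaining contribution is at most $\|\lambda(\nu)\|$. Thus $\|\pi(\nu)\|^2\leq3q^{-1/2}$.
\end{proof}

\section{Connections to the polynomial van der Waerden theorem}\label{sec:poly}

Here we show that part (iii) of Theorem~\ref{thm:C} follows from parts (i) and (ii).

An \Define{IP-ring} is the set of non-empty finite unions of a sequence $\alpha_1<\alpha_2<\cdots$. By Hindman's theorem, every finite coloring of an IP-ring is constant on some IP-subring. Consequently every map from an IP-ring to a countable set is, along some IP-subring, either eventually constant or eventually outside each finite set \cite[Chapter 8]{Fur81}. We write $b^x=x^{-1}bx$.

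\begin{Lemma}\label{lem:const}
Let $G$ be a countable group in which non-trivial elements have finite centralizers. Let $P,Q$ be polynomial mappings and let $u,v\in G$. If $P=uQv$ eventually on an IP-ring, then $uv=1$.
\end{Lemma}

\begin{proof}
All arguments of mappings are taken in the ring. For large $\beta$ we have $D_\beta P=v^{-1}(D_\beta Q)u^{-1}$ eventually. Differentiating repeatedly, and exchanging $P$ and $Q$ if necessary, we may assume that $P=x$ is an IP mapping. Let $d$ be the degree of $Q$. If $d=1$, then for large $\alpha<\beta$,
\[
uQ(\alpha)Q(\beta)v=uQ(\alpha)v\,uQ(\beta)v,
\]
and so $uv=1$.

Let $d>1$. After passing to a subring, $x$ is eventually constant or tends to infinity. In the first case $x$ and its derivatives are eventually trivial, and $d-1$ further differentiations reduce us to the case $d=1$.

In the second case call a map \emph{twisted} if it eventually has the form $R(\alpha)=u'b^{x(\alpha)}v'$ with $b\neq1$. For large $\beta$ the map $D_\beta x(\alpha)=x(\beta)^{x(\alpha)}x(\beta)^{-1}$ is twisted. If $R$ is twisted and $\gamma<\alpha$ are large, then
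\[
D_\gamma R(\alpha)=v'^{-1}\big(b^{-1}b^{x(\gamma)}\big)^{x(\alpha)}v'R(\gamma)^{-1}.
\]
This is again twisted, since $x(\gamma)$ does not centralize $b$. After $d-1$ differentiations, therefore, an IP mapping eventually agrees with a twisted map $R$. The identity $R(\gamma\cup\alpha)=R(\gamma)R(\alpha)$ then reads
\[
\big(b^{x(\gamma)}b^{-1}\big)^{x(\alpha)}=u'^{-1}R(\gamma)u'.
\]
For a fixed large $\gamma$ this confines $x(\alpha)$ to a coset of a finite centralizer, a contradiction.
\end{proof}

\begin{Proposition}\label{prop:poly}
Parts \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:C} imply part \textup{(iii)}.
\end{Proposition}

\begin{proof}
Let $A$ be syndetic and let $P_1,\dots,P_k$ be polynomial mappings. Choose $F$ so that (i) holds for every tuple of at most $k$ copies of $A$. By Hindman's theorem there is an IP-ring on which each map $P_iP_j^{-1}$ either avoids $F$ or is constant. By Lemma~\ref{lem:const} each such constant is $1$. For $\alpha$ in this ring, apply (i) to the distinct elements among $P_1(\alpha),\dots,P_k(\alpha)$.
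\end{proof}

\section{Converses to the nilpotent theorem}\label{sec:converse}

The van der Waerden property passes to quotients, by pulling colorings back. It passes to subgroups, by copying a coloring to each right coset. The same holds for condition (iii) of Theorem~\ref{thm:A}, with the same $N$.

All the colorings in this section come from one lemma. We write abelian normal subgroups additively, with $x\cdot y=xyx^{-1}$, and $\|\cdot\|$ denotes the distance to $0$ in $\R/\Z$.

\begin{Lemma}\label{lem:char}
Let $M$ be an abelian normal subgroup of a group $\Gamma$, and let $t_1,t_2,\ldots$ be a finite or infinite sequence in $M$. Suppose that
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item some homomorphism $\theta:M\to\R/\Z$ satisfies $\|\theta(t_j)\|\geq1/4$ for all $j$, or
\item $t_j\notin\langle t_1,\dots,t_{j-1}\rangle$ for all $j$.
\end{enumerate}
Then $\Gamma$ has a $4$-coloring in which $b$ and $t_jb$ have different colors, for all $b\in\Gamma$ and all $j$.
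\end{Lemma}

\begin{proof}
In case (a), fix a representative $b_0$ of each coset of $M$. For $t\in M$, color $tb_0$ by the interval $[i/4,(i+1)/4)$ that contains $\theta(t)$.

In case (b) we construct $\theta$ step by step. Suppose it is defined on $\langle t_1,\dots,t_{j-1}\rangle$. The possible values of an extension at $t_j$ fill a coset of a non-trivial closed subgroup of $\R/\Z$, and every such coset meets $[1/4,3/4]$. At the end we extend $\theta$ to $M$, using that $\R/\Z$ is divisible.
\end{proof}

For $x\in\Gamma$ and $y\in M$ we shall use the identity
\begin{equation}\label{eq:ratio}
(yxy^{-1})\,x^{-1}=(1-x)\cdot y\in M.
\end{equation}

If $C$ is a subgroup of $H$ and $E$ is a $C$-module, the twisted wreath product $E\,\mathrm{twr}_C\,H$ is the semidirect product of the induced $H$-module by $H$.

\begin{Theorem}[Wilson \cite{Wil91}; see also \cite{KR95}]\label{thm:wilson}
Let $G$ be finitely generated and residually finite, and let $N\in\N$. Suppose that $G$ has no section $E\,\mathrm{twr}_C\,H$ in which $H$ is finite cyclic, $E$ is a non-trivial elementary abelian group on which $C$ acts faithfully and irreducibly, and $|H:C|>N$. Then $G$ is virtually solvable.
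\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i)$\Rightarrow$(ii). Let $G_0$ be a normal nilpotent subgroup of class $c$ and finite index $q$. Fix $k$ and the number of colors. Apply Theorem~\ref{thm:BL} in the free nilpotent group of class $c$ on generators $x_{i,n}$, $i\in[k]$, $n\in\N$, to the IP mappings with $x_i(\{n\})=x_{i,n}$. By compactness, $\alpha$ can always be taken in some fixed $[N']$. By pulling back colorings, this $N'$ serves for all IP mappings into $G_0$.

For IP mappings into $G$, compare partial products in $(G/G_0)^k$. Every interval of length $q^k$ contains a subinterval $\alpha$ with $x_i(\alpha)\in G_0$ for all $i$. Hence $N=q^kN'$ serves for $G$.

(ii)$\Rightarrow$(iii). Use the IP mappings $g^{|\alpha|}$ and $h^{|\alpha|}$.

(iii)$\Rightarrow$(i). Let $\Gamma$ be a section of $G$, let $M$ be an abelian normal subgroup of $\Gamma$, and let $x\in\Gamma$ and $y\in M$. Take $g=x$ and $h=yxy^{-1}$. By \eqref{eq:ratio}, $h^ng^{-n}$ equals $t_n=(1-x^n)\cdot y$. So (iii) says that neither hypothesis of Lemma~\ref{lem:char} holds for $t_1,\dots,t_N$. The failure of (b) gives
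\begin{equation}\label{eq:integral}
x^n\cdot y\in\langle y,\ x\cdot y,\ \dots,\ x^{n-1}\cdot y\rangle\qquad\text{for some }n\in[N].
\end{equation}

In a twisted wreath product with $H=\langle x\rangle$ and $|H:C|>N$, take $0\neq y\in E$. The elements $y,x\cdot y,\dots,x^N\cdot y$ lie in different summands of the induced module, contrary to \eqref{eq:integral}. By Theorem~\ref{thm:wilson}, $G$ has a solvable subgroup $\Gamma$ of finite index.

We show that $\Gamma$ is polycyclic, by induction on its derived length. Let $M$ be the last non-trivial term of the derived series. Then $\Gamma/M$ is polycyclic and hence finitely presented, so $M$ is finitely generated as a module. There are $x_1,\dots,x_s$ such that every element of $\Gamma/M$ has the form $x_1^{n_1}\cdots x_s^{n_s}$. By \eqref{eq:integral} for $x$ and for $x^{-1}$, the orbit of an element of $M$ under $\langle x\rangle$ generates a finitely generated group. Using this $s$ times shows that $M$ is finitely generated.

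Suppose that $\Gamma$ is not virtually nilpotent. By \cite{Wol68}, some section of $\Gamma$ has a normal subgroup $M\cong\Z^d$ on which an element $x$ acts with an eigenvalue $\zeta$ of modulus different from $1$. Replacing $x$ by a power, we may assume that $|\zeta|\geq20$. Choose a homomorphism $\ell:M\to\C$ with $\ell(x\cdot v)=\zeta\ell(v)$, and choose $y$ with $\ell(y)\neq0$. The numbers $z_n=\ell(t_n)=(1-\zeta^n)\ell(y)$ satisfy $|z_{n+1}|\geq10|z_n|$.

We finish with the usual argument for lacunary sequences. Choose $\xi_1,\xi_2,\ldots\in\C$ with
\[
\operatorname{Re}(\xi_nz_n)\in\tfrac12+\Z,\qquad |\xi_{n+1}-\xi_n|\leq\frac1{2|z_{n+1}|}.
\]
The closed discs with centers $\xi_n$ and radii $1/(4|z_n|)$ are nested. For $\xi$ in their intersection, $\theta(v)=\operatorname{Re}(\xi\ell(v))\bmod1$ satisfies hypothesis (a) of Lemma~\ref{lem:char}. This is a contradiction.
\end{proof}

Theorem~\ref{thm:B} follows from a statement that holds for all groups.

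\begin{Proposition}\label{prop:variety}
Suppose that $G^{\N}$ has the van der Waerden property. Then there is $c$ such that every finite or solvable group in the variety generated by $G$ is nilpotent of class at most $2c$.
\end{Proposition}

\begin{proof}
Let $\Phi$ be the free group of the variety on generators $y,x_1,x_2,\ldots$. It is countable and residually a subgroup of $G$, so it embeds in $G^{\N}$. Let $Y$ be the normal closure of $y$, and put $M=Y/[Y,Y]$. Then $\Phi/[Y,Y]$ has the van der Waerden property.

For $\alpha=\{n_1<\dots<n_s\}$ put $x(\alpha)=x_{n_1}\cdots x_{n_s}$, and define elements of $M$ by
\[
s_\alpha=(x_{n_1}-1)\cdots(x_{n_s}-1)\cdot y,\qquad
t_\alpha=(1-x(\alpha))\cdot y=-\sum_{\emptyset\neq\beta\subset\alpha}s_\beta.
\]
Let $\rho_n$ be the endomorphism of $M$ induced by sending $x_n$ to $1$ and fixing the other generators. The operator $\prod_{n\in\alpha}(1-\rho_n)$ sends $t_\alpha$ to $-s_\alpha$. It annihilates $t_\beta$ whenever $\beta\not\supset\alpha$.

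List $\FS$ so that every set comes before its proper supersets. If every $s_\alpha$ were non-zero, the $t_\alpha$ would satisfy hypothesis (b) of Lemma~\ref{lem:char}. By \eqref{eq:ratio}, the IP mappings $x(\alpha)$ and $yx(\alpha)y^{-1}$ would then violate the van der Waerden property. Hence $s_\alpha=0$ for some $\alpha$. Put $c=|\alpha|$.

Let $\Gamma$ lie in the variety and let $A$ be an abelian normal subgroup of $\Gamma$. Map $y$ into $A$ and the $x_n$ arbitrarily into $\Gamma$. The relation $s_\alpha=0$ shows that $A$ lies in the $c$-th term of the upper central series of $\Gamma$.

By induction on the derived length, solvable groups in the variety are nilpotent. So are finite groups, because a minimal non-nilpotent finite group is solvable by Schmidt's theorem. Finally, if $\Gamma$ has class $m$, the term of index $\lfloor m/2\rfloor+1$ in its lower central series is abelian. Hence $m\leq\lfloor m/2\rfloor+c$, which gives $m\leq2c$.
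\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $G$ is nilpotent, so is $G^{\N}$, and Theorem~\ref{thm:BL} applies. Conversely, let $c$ be given by Proposition~\ref{prop:variety}. The variety generated by $G$ omits $S_3$, so $G$ satisfies a non-trivial law.

Consider the class of groups that either lie outside this variety or are nilpotent of class at most $2c$. It contains all finite and all abelian groups. It is closed under directed unions and subdirect products. It is also closed under extensions, since an extension of nilpotent groups is solvable. Hence it contains all elementary amenable groups and all locally residually finite groups. The latter include linear groups, by Mal'cev's theorem. So $G$ belongs to this class and is nilpotent.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:proof}

We shall satisfy a countable list of requirements of the following kind.

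\begin{Definition}
A \Define{request} is a triple $(\epsilon,W,\mu)$, where $1/\epsilon\in\N$, $W$ is a finite list in $\Gamma_0$, and $\mu$ is a finitely supported probability measure with rational weights on $\Gamma_0^k$ for some $k\geq2$. A quotient $\Gamma$ of $\Gamma_0$ \Define{satisfies} the request if there are non-empty finite families $(g^e,a_e)_{e\in E}$ and $(z_v)_{v\in V}$, with $g^e\in\operatorname{supp}\mu$ and $a_e,z_v\in\Gamma$, such that
\begin{equation}\label{eq:request}
\Big|\Avg_{e\in E}\prod_{i=1}^kf_i(g^e_ia_e)-\prod_{i=1}^k\Avg_{v\in V}\Avg_{w\in W}f_i(wz_v)\Big|\leq\epsilon
\quad\text{for all }f_1,\dots,f_k:\Gamma\to[0,1].
\end{equation}
\end{Definition}

A request that is satisfied in $\Gamma$ is satisfied in every quotient of $\Gamma$. The next proposition lets us reserve peripheral subgroups for a request and satisfy it later, by a filling that is as long as we please.

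\begin{Proposition}\label{prop:reserve}
For all $k,m,\epsilon$ there is $\rho=\rho(k,m,\epsilon)>0$ with the following property. Let $(H,\cP)$ be a stage, and let $(\epsilon,W,\mu)$ be a request with $|W|=m$ and with $\mu$ being $\rho$-diffuse in $H$. Then there is a collection $\cQ$ such that $(H,\cP\sqcup\cQ)$ is a stage and the following holds. For every finite $F\subset H\setminus\{1\}$ there are $N_Q\lhd Q$, $Q\in\cQ$, avoiding $F$, such that each $Q/N_Q$ is torsion-free hyperbolic and the request is satisfied in every quotient of $H$ in which all the $N_Q$ are trivial.
\end{Proposition}

The proof uses random hypergraphs. A \Define{scheme} consists of a finite set $V$ of vertices, a finite set $E$ of hyperedges, and pairs $(v_i(e),w_i(e))\in V\times[m]$ for $e\in E$ and $i\in[k]$. We use $[m]$ to index the list $W$. The scheme is \Define{$\eta$-uniform} if
\[
\Big|\Avg_{e\in E}\prod_{i=1}^k f_i(v_i(e),w_i(e))-\prod_{i=1}^k\Avg_{V\times[m]}f_i\Big|\leq\eta
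\quad\text{for all }f_i:V\times[m]\to[0,1].
\]
Deleting a proportion $\tau<1$ of the hyperedges increases $\eta$ by at most $\tau$.

We identify a scheme with its incidence graph, in which each $e$ is joined to $v_1(e),\dots,v_k(e)$ by $k$ \Define{legs}. A \Define{step} goes from a vertex to a hyperedge and on to a vertex, along two different legs. A \Define{walk} is a sequence of consecutive steps. Lengths and distances are measured in steps. A walk is \Define{reduced} if it does not backtrack, and it is a \Define{path} if its hyperedges are distinct. A closed path of positive length is a \Define{cycle}. Two paths are \Define{disjoint} if they have no hyperedge in common.

Given a scheme $\Sigma=(V,E)$, the random scheme $\Sigma(n,d)$ has vertex set $V\times[n]$ and $d|V|n$ independent hyperedges. Each is formed by choosing $e\in E$ and $j_1,\dots,j_k\in[n]$ uniformly, and taking the pairs $((v_i(e),j_i),w_i(e))$. We say that it lies \Define{above} $e$.

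\begin{Lemma}\label{lem:sample}
Let $\Sigma$ be $\eta'$-uniform with vertex degrees at most $\Delta$, and let $d\geq km/\eta^2$. Put $\theta=d|V|/|E|$, let $\Lambda\geq\max\{2,k\Delta\theta\}$ be an integer, and let $n=\Lambda^{200L}$. As $L\to\infty$, the scheme $\Sigma(n,d)$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item It is $(\eta'+\eta)$-uniform with probability tending to $1$.
\item The expected number of paths of length $s$ is at most $|V|n\Lambda^s$. The expected number of pairs of disjoint paths of lengths $s$ and $s'$ is at most $|V|^2n^2\Lambda^{s+s'}$.
\item The expected number of hyperedges on cycles of length at most $100L$ is $o(n)$.
\item The expected number of pairs of disjoint paths of length $L$ above a common walk in $\Sigma$ is at most $|V|n^2(\Lambda\theta)^L$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By multilinearity it suffices in (a) to test $\{0,1\}$-valued functions. There are $2^{km|V|n}$ tuples of these. For one random hyperedge, the expectation of $\prod_if_i$ is the average in $\Sigma$ of the product of the functions obtained by averaging each $f_i$ over $[n]$. So it is within $\eta'$ of the product of the means. By Hoeffding's inequality, a further deviation of $\eta$ has probability at most $2\exp(-2\eta^2d|V|n)$. The union bound gives (a).

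There are at most $|V|(k\Delta)^s$ walks of length $s$ in $\Sigma$. Above a given one, the expected number of paths is at most
\[
n^{s+1}\,(d|V|n)^s\,(|E|n^2)^{-s}=n\theta^s,
\]
and the expected number of cycles is at most $\theta^s$. For disjoint paths these bounds multiply. This gives (b) and (d). It also bounds the expectation in (c) by $200L|V|\Lambda^{100L}=o(n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reserve}]
Put
\[
\eta=\frac{\epsilon}{12},\quad d=\frac{km}{\eta^2},\quad \Lambda_2=\frac{4k^3d}{\eta},\quad D=2d\Lambda_2^{500},\quad \Lambda_1=k^2D,\quad \rho=\Lambda_1^{-500}.
\]
We first build a scheme $\Sigma$ of average degree about $kD$, whose components give $\cQ$. We then build a much sparser scheme $\Theta$ above $\Sigma$, whose cycles give the kernels.

\medskip\noindent\textbf{Step 1: the scheme $\Sigma$.}
Let $\Sigma_0$ be the $0$-uniform scheme with one vertex and $E=[m]^k$. Form $\Sigma_0(n,D)$, using Lemma~\ref{lem:sample} with $\Lambda=\Lambda_1$. Independently, give each hyperedge $e$ a tuple $g^e$ with law $\mu$. Label its $i$-th leg, oriented towards $v_i(e)$, by $(g_i^e)^{-1}w_i(e)\in H$.

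Each step then has a label of the form $w^{-1}g^e_i(g^e_j)^{-1}w'$. Since $\mu$ is $\rho$-diffuse, the label $h$ of a given path of length $s$ satisfies
\begin{equation}\label{eq:anti}
\Pr(hx=y)\leq\rho^s\qquad\text{for all }x,y\in H/P\text{ and }P\in\cP\cup\{1\}.
\end{equation}

Fix a word metric on $H$, with balls $\cB(R)$ about $1$. Choose $\kappa>0$ with $|\cB(\kappa s)|\leq2^s$ for all $s\geq1$, and let $\ell$ bound the lengths of the labels of steps. Delete the following hyperedges:
\begin{itemize}[leftmargin=*]
\item those on cycles of length at most $100L$;
\item those with a vertex of degree greater than $\Delta=2k^2D/\eta$;
\item those on a path of some length $s\geq1$ whose label lies in $\cB(\kappa s)$.
\end{itemize}
The expected proportion of the first kind is $o(1)$. A given leg shares its vertex with fewer than $kD$ other legs on average, so by Markov's inequality the expected proportion of the second kind is at most $\eta$. For the third kind it is at most $\sum_{s\geq1}s(2\Lambda_1\rho)^s\leq\eta$, by \eqref{eq:anti}. Hence, for large $L$, with probability at least $1/2$ we delete a proportion at most $6\eta$. Call the resulting scheme $\Sigma$.

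A \emph{development} of a walk in $\Sigma$ is a sequence $(x_i)$ in $H$ such that $x_i^{-1}x_{i+1}$ is the label of the $i$-th step. For a reduced walk,
\[
\kappa|i-j|\leq d(x_i,x_j)\leq\ell|i-j|\qquad\text{whenever }|i-j|\leq100L.
\]
By the local-to-global principle \cite[Chapter 3]{CDP90}, for large $L$ all developments of reduced walks are quasigeodesics, with constants independent of $L$. So there are $\sigma$ and $C$, independent of $L$, with these properties:
\begin{itemize}[leftmargin=*]
\item two bi-infinite such developments at finite Hausdorff distance are at distance at most $\sigma$;
\item a bi-infinite one that stays a bounded distance from a coset $hP$, $P\in\cP$, stays within $\sigma$ of it;
\item $d(x_i,x_j)\leq3\sigma+\ell$ implies $|i-j|\leq C$.
\end{itemize}

By Lemma~\ref{lem:sample}(b) and \eqref{eq:anti}, the following two statements hold with probability tending to $1$.
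\begin{enumerate}[label=(\Roman*),leftmargin=*]
\item No path of length $L$ has its label in $\cB(\sigma)P\cB(\sigma)$ for any $P\in\cP$.
\item There are no disjoint paths $p,q$ of lengths at most $2L$, with $p$ of length at least $L$, such that $\operatorname{label}(p)\in\cB(\sigma)\operatorname{label}(q)\cB(\sigma)$.
\end{enumerate}
Indeed, the expected numbers of violations are $O(n\Lambda_1^L\rho^L)$ and $O(L^2n^2\Lambda_1^{4L}\rho^L)$, and $n=\Lambda_1^{200L}$.

Fix a large $L\geq C$ and an outcome for which all of the above holds and $\Sigma_0(n,D)$ is $\eta$-uniform. Then $\Sigma$ is $7\eta$-uniform, has at least $Dn/2$ hyperedges, and has degrees at most $\Delta$.

Choose a base vertex in each component of $\Sigma$. Since reduced walks develop to quasigeodesics, the labels embed the fundamental group of the component in $H$ as a quasiconvex free subgroup. Let $\cQ$ consist of the non-trivial subgroups obtained in this way.

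\medskip\noindent\textbf{Step 2: the collection $\cP\sqcup\cQ$ is malnormal.}
A non-trivial element $z$ of a group $Q\in\cQ$ preserves a development of a bi-infinite reduced walk, namely its axis in the universal cover. If $z\in hPh^{-1}$ with $P\in\cP$, this development stays within $\sigma$ of $hP$, contradicting (I).

Now let $(x_i)$ and $(y_i)$ be developments of bi-infinite reduced walks $p$ and $q$, at finite Hausdorff distance. Choose any $f:\Z\to\Z$ with $d(x_i,y_{f(i)})\leq\sigma$. Then $|f(i+1)-f(i)|\leq C$. For each $i$ there is therefore an $i'>i$ with
\[
L\leq\max\{i'-i,\ |f(i')-f(i)|\}\leq2L.
\]
By (II), the part of $p$ between $i$ and $i'$ shares a hyperedge with the part of $q$ between $f(i)$ and $f(i')$. Thus
\begin{equation}\label{eq:close}
\text{the vertices $p(i)$ and $q(f(i))$ are at distance at most $4L$ in $\Sigma$, for every $i$.}
\end{equation}
The connecting walks for $i$ and $i+1$, together with the pieces of $p$ and $q$ between them, form a closed walk of length less than $100L$. This walk is null-homotopic. Hence $p$ and $q$ have lifts to the universal covering tree in which \eqref{eq:close} still holds, and these lifts must be the same line. After reindexing $q$, possibly with a reversal, we have $q=p$ and $|f(i)-i|\leq4L$ for all $i$. In particular $y_i=ux_i$ for some $u\in H$.

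We claim that $u=1$ if $(x_i)$ is the axis of an element $z\neq1$. The element $u$ preserves the pair of endpoints of this axis, so $u\in E(z)$. If $u\neq1$, it therefore has infinite order. For $j\geq0$ choose $i_j$ with $d(x_{i_j},u^{-j}x_0)\leq\sigma$, starting from $i_0=0$. Then $d(x_{i_{j+1}},x_{f(i_j)})\leq3\sigma$, and so
\[
|i_{j+1}-i_j|\leq4L+C\leq5L.
\]
Since $|i_j|\to\infty$, some $j$ has $10L\leq|i_j|\leq15L$. Apply \eqref{eq:close} to the developments $(x_i)$ and $(u^jx_i)$, with the choice $f(0)=i_j$. It shows that $p(0)$ and $p(i_j)$ are at distance at most $4L$. They are also joined by a reduced walk of length between $10L$ and $15L$. This gives a cycle of length at most $19L$, a contradiction.

Finally, let $1\neq z\in Q\cap hQ'h^{-1}$, where $Q$ and $Q'$ come from components of $\Sigma$. Let $\varphi$ and $\varphi'$ be the equivariant developing maps of their universal covers. The $\varphi$-image of the axis of $z$ and the $h\varphi'$-image of the axis of $h^{-1}zh$ are both preserved by $z$, so they are at finite Hausdorff distance. By the above they are the same development of the same walk.

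So the two components coincide, and $\varphi(v)=h\varphi(v')$ for two lifts $v,v'$ of one vertex. Writing $v=\gamma v'$ with $\gamma\in Q$ gives $h=\gamma\in Q$. Hence $(H,\cP\sqcup\cQ)$ is a stage.

\medskip\noindent\textbf{Step 3: the scheme $\Theta$.}
From now on $\Sigma$ is fixed, and $L$ and $n$ denote new parameters. Form $\Sigma(n,d)$. Here $\theta\leq2d/D=\Lambda_2^{-500}$ and $k\Delta\theta\leq\Lambda_2$, so Lemma~\ref{lem:sample} applies with $\Lambda=\Lambda_2$.

Delete the hyperedges on cycles of length at most $100L$. Also delete every hyperedge having a leg that shares its vertex with another leg above the same leg of $\Sigma$. The expected proportion deleted is at most $k\theta+o(1)\leq2\eta$. By Markov's inequality and Lemma~\ref{lem:sample}(a),(d), for every large $L$ we obtain a $12\eta$-uniform scheme $\Theta$ in which
\begin{equation}\label{eq:nopair}
\text{no two disjoint paths of length $L$ lie above the same walk in $\Sigma$.}
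\end{equation}
The projection $\Theta\to\Sigma$ is locally injective.

We claim that no two distinct reduced walks $p,q$ of length $10L$ in $\Theta$ lie above the same walk. If they did, then $p(i)\neq q(i)$ for all $i$, by local injectivity. By \eqref{eq:nopair} the initial parts $p[0,L]$ and $q[0,L]$ meet, and so do the final parts $p[9L,10L]$ and $q[9L,10L]$. Since $\Theta$ has no short cycles, $p\cup q$ is a tree. Hence $p$ and $q$ traverse their intersection in the same direction, and there is $s$ with $0<|s|\leq L$ such that $q(i+s)=p(i)$ for $L\leq i\leq9L$.

The projection of $p$ thus has period $|s|$ on $[2L,8L]$. Choose $j$ with $L\leq j|s|\leq2L$. Then $p[4L,5L]$ and $p[4L+j|s|,5L+j|s|]$ contradict \eqref{eq:nopair}. This proves the claim.

Regard the legs of $\Sigma$ as a basis of a free group, and label each leg of $\Theta$ by the leg below it. This labelling is reduced. Counting legs, the girth of $\Theta$ exceeds $200L$, and every reduced word that can be read in two different places has length less than $20L+2$. The latter is less than one sixth of the girth. Let $\Gamma_\Theta$ be the quotient of the free group by the labels of the cycles of $\Theta$. By Gromov's graphical small cancellation theorem \cite[Theorem 1]{Oll06}, $\Gamma_\Theta$ is torsion-free hyperbolic and has no relation shorter than the girth of $\Theta$.

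The free group on the legs is the fundamental group of the graph obtained from $\Sigma$ by identifying all vertices and hyperedges to a point. So it is the free product of the groups $Q\in\cQ$ and a free group. Each cycle of $\Theta$ projects to a closed walk in a component of $\Sigma$, and so determines a conjugacy class in the corresponding group $Q$. Let $N_Q$ be the normal closure in $Q$ of these classes. Then $Q/N_Q$ is a free factor of $\Gamma_\Theta$, so it is torsion-free hyperbolic. For large $L$, the group $N_Q$ avoids $F$.

Let $\Gamma$ be a quotient of $H$ in which all the $N_Q$ are trivial. Give the hyperedges and legs of $\Theta$ the tuples and $H$-labels of their projections. Every closed walk in $\Theta$ has trivial label in $\Gamma$. So there is a map $\varphi$ from the vertices and hyperedges of $\Theta$ to $\Gamma$ with
\[
\varphi(v_i(e))=\varphi(e)\,(g^e_i)^{-1}w_i(e).
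\]
Put $a_e=\varphi(e)^{-1}$ and $z_v=\varphi(v)^{-1}$. Then $g_i^ea_e=w_i(e)z_{v_i(e)}$. Applying the $12\eta$-uniformity of $\Theta$ to the functions $(v,w)\mapsto f_i(wz_v)$ gives \eqref{eq:request}.
\end{proof}

We now construct the group. We call a request \Define{ready} in $H$ if $\mu$ is $\rho(k,|W|,\epsilon)$-diffuse in $H$. We write $\mu_{A,t,B}$ for the law of $(atb,1)$ on $\Gamma_0^2$, where $(a,b)$ is uniform in $A\times B$.

\begin{Proposition}\label{prop:limit}
There are hyperbolic groups $H_0=\Gamma_0\twoheadrightarrow H_1\twoheadrightarrow\cdots$, each belonging to a stage, whose direct limit $G$ is an infinite torsion group with the following properties.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $G$ satisfies every request that is ready in $H_n$ for all large $n$.
\item Suppose that $2q^{-1/4}\leq\rho(2,|W|,\epsilon)$ and that $A,B\subset G$ have $q$ elements each. Then $G$ satisfies $(\epsilon,W,\mu_{A,t,B})$ for all but finitely many $t\in G$.
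\end{enumerate}
\end{Proposition}

In (b) the choice of lifts to $\Gamma_0$ is immaterial.

\begin{proof}
Enumerate the elements $\gamma_1,\gamma_2,\ldots$ of $\Gamma_0$. Enumerate the requests, and also the quadruples $(\epsilon,W,A,B)$ in which $A,B\subset\Gamma_0$ are finite sets of equal size. We build stages $(H_n,\cP_n)$, starting from $(\Gamma_0,\emptyset)$. Each member of $\cP_n$ will either be a cyclic group that is to be made finite, or be reserved for a request. Given $(H_n,\cP_n)$, proceed as follows.

\begin{enumerate}[label=\arabic*.,leftmargin=*]
\item For each of the first $n$ quadruples for which $(A,B)$ is active in $H_n$, let $T_n(A,B)\subset H_n$ be given by Lemma~\ref{lem:pingpong} for $(H_n,\cP_n)$. Enlarge it to contain $\gamma_1,\dots,\gamma_n$.
\item For $i=1,\dots,n$ in turn, add $E(\gamma_i)$ to the collection if $\gamma_i$ has infinite order in $H_n$ and is not conjugate into a member of the collection built so far.
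\item List the first $n$ requests, together with the requests $(\epsilon,W,\mu_{A,t,B})$ for the quadruples in 1 and for a lift $t$ of each element of $T_n(A,B)$. For each listed request that is ready in $H_n$, in turn, enlarge the collection by Proposition~\ref{prop:reserve}.
\item Let $\cQ$ consist of the subgroups added in 2 and 3. Fill the \emph{old} collection $\cP_n$. Use kernels of large odd index for the cyclic groups that are to be made finite, and the kernels of Proposition~\ref{prop:reserve} for the reserved groups. Take the filling long enough for Lemma~\ref{lem:stable} and for the applications of Lemma~\ref{lem:pingpong} in 1. Let $H_{n+1}$ be the quotient and let $\cP_{n+1}$ be the image of $\cQ$.
\end{enumerate}

Thus a request that is listed and ready at stage $n$ is satisfied in $H_{n+2}$. This proves (a). The limit $G$ is infinite, since otherwise it would be finitely presented and hence equal to some $H_n$.

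Let $i\leq n$ and suppose that $\gamma_i$ has infinite order in $H_n$. It is conjugate either into a cyclic group added in 2 or into a member of $\cP_n$. In the first case it has finite order in $H_{n+2}$. In the second case, by the last assertion of Lemma~\ref{lem:stable}, it has finite order in $H_{n+1}$ or falls into the first case at stage $n+1$. So $G$ is a torsion group.

For (b), lift $A$ and $B$ to $\Gamma_0$. Since $G$ is a torsion group, there is $n_0$ such that the quadruple is treated in 1 for all $n\geq n_0$. Let $t\in G$ lie outside the image of $T_{n_0}(A,B)$. Let $n>n_0$ be least such that $t$ is the image of some $t'\in T_n(A,B)$. Then $t'$ lies outside the image of $T_{n-1}(A,B)$ in $H_n$. By Lemma~\ref{lem:pingpong}, the request for $t'$ is ready in $H_n$. It is also listed at stage $n$, so it is satisfied in $G$.
\end{proof}

To apply part (a) we need a supply of ready requests. It comes from the following lemma, which in the terminology of \cite{CCLTV11} says that $G$ has the Howe--Moore property.

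\begin{Lemma}\label{lem:vanish}
If a unitary representation $\pi$ of $G$ has no non-zero invariant vector, then $\pi(g)\to0$ weakly as $g\to\infty$.
\end{Lemma}

\begin{proof}
Suppose not. Restricting to a separable subrepresentation, we find distinct $g_n\in G$ with $\pi(g_n)\to S\neq0$ weakly. Then $S^*SS^*\neq0$. So there are unit vectors $\xi,\eta$ with
\[
\gamma:=\operatorname{Re}\langle S^*SS^*\xi,\eta\rangle
=\lim_i\lim_j\lim_n\operatorname{Re}\langle\pi(g_i^{-1}g_ng_j^{-1})\xi,\eta\rangle>0.
\]
Choose $\epsilon<\gamma/18$ with $1/\epsilon\in\N$, choose $W$ as in \eqref{eq:T}, and choose $q$ as in Proposition~\ref{prop:limit}(b). Taking first $q$ large indices $i$ and then $q$ larger indices $j$, we obtain $q$-element sets $A,B$ such that
\[
\operatorname{Re}\langle\pi(atb)\xi,\eta\rangle>\gamma/2\qquad\text{for all }a\in A,\ b\in B,
\]
whenever $t=g_n$ with $n$ large. Fix such a $t$ for which $(\epsilon,W,\mu_{A,t,B})$ is satisfied.

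For $k=2$, the expression inside the absolute value in \eqref{eq:request} is a bilinear form in $f_1,f_2$. It is at most $4\epsilon$ in modulus on $[-1,1]$-valued functions. The real Grothendieck constant is less than $2$ (see \cite{Pis12}). So the form is at most $8\epsilon$ in modulus on functions with values in the unit ball of a Hilbert space, with products replaced by real parts of inner products.

Take $f_1(x)=\pi(x)^{-1}\eta$ and $f_2(x)=\pi(x)^{-1}\xi$. By \eqref{eq:T}, both averages $\Avg_v\Avg_wf_i(wz_v)$ have norm at most $\epsilon$. Therefore
\[
\frac\gamma2<\Avg_{e}\operatorname{Re}\big\langle\pi\big(g_1^e(g_2^e)^{-1}\big)\xi,\eta\big\rangle\leq8\epsilon+\epsilon^2\leq9\epsilon,
\]
a contradiction.
\end{proof}

\begin{Lemma}\label{lem:mazur}
Let $g^{(n)}\in G^k$ satisfy $g_i^{(n)}(g_j^{(n)})^{-1}\to\infty$ for all $i\neq j$, and let $\rho>0$. Then some finitely supported probability measure $\mu$ with rational weights, carried by lifts of the $g^{(n)}$, is $\rho$-diffuse in $H_n$ for all large $n$.
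\end{Lemma}

\begin{proof}
Let $\omega$ be the average of a list satisfying \eqref{eq:T} with $\epsilon=1/2$. Let $\mathcal A$ be the $C^*$-completion of $\C[G]$ for the supremum of the norms in representations with no non-zero invariant vector. Every bounded functional on $\mathcal A$ is a matrix coefficient of a representation in which $\omega$ has norm at most $1/2$. Such a representation has no non-zero invariant vector.

By Lemma~\ref{lem:vanish}, the tuples $\big(g_i^{(n)}(g_j^{(n)})^{-1}\big)_{i\neq j}$ tend to $0$ weakly in $\mathcal A^{k(k-1)}$. Mazur's theorem gives a rational convex combination $\mu$ of the $g^{(n)}$ with $\|\mu_{ij}\|_{\mathcal A}<\rho$ for all $i\neq j$. Lift it to $\Gamma_0^k$.

A proper malnormal subgroup of an infinite group has infinite index. So if $\mu$ failed to be $\rho$-diffuse in infinitely many $H_n$, there would be $i\neq j$ and representations $\pi_n$ of infinitely many $H_n$, with no non-zero invariant vector, such that $\|\pi_n(\mu_{ij})\|>\rho$. Their ultraproduct $\pi$ is a representation of $G$ with $\|\pi(\omega)\|\leq1/2$ and $\|\pi(\mu_{ij})\|\geq\rho$. This is a contradiction.
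\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $G$ be the group of Proposition~\ref{prop:limit}. It is infinite and finitely generated.

We first prove (i), for which we may assume that $k\geq2$. Choose a finite $K$ with $K^{-1}A_i=G$ for all $i$. If (i) fails, there are tuples $g^{(n)}$ as in Lemma~\ref{lem:mazur}, none of which admits an $a$ with $g^{(n)}_ia\in A_i$ for all $i$. Let $W$ be a lift of $K$, and choose $\epsilon<|K|^{-k}$ with $1/\epsilon\in\N$. By Lemma~\ref{lem:mazur} and Proposition~\ref{prop:limit}(a), $G$ satisfies a request $(\epsilon,W,\mu)$ with $\mu$ carried by these tuples.

Take $f_i=1_{A_i}$ in \eqref{eq:request}. The first term vanishes. For each $z\in G$, some $w\in K$ has $wz\in A_i$, so the second term is at least $|K|^{-k}$. This contradiction proves (i).

Next, every proper subgroup $\Gamma$ of $G$ is finite (compare \cite[Section 3]{CCLTV11}). Indeed, the orthogonal complement of the $G$-invariant vectors in $\ell^2(G/\Gamma)$ contains a non-zero $\Gamma$-invariant vector, and Lemma~\ref{lem:vanish} applies to it.

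A central element of $G$ is central and of finite order in some $H_n$, so it is trivial by the definition of a stage. Hence the centralizer of a non-trivial element is a proper subgroup and is finite. This proves (ii).

A proper normal subgroup is finite, so its elements have infinite centralizers and are trivial. Thus $G$ is simple. Part (iii) follows from Proposition~\ref{prop:poly}.
\end{proof}

\end{document}
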